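# Classical integrability does not imply quantum integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit cubic Hamiltonian with two degrees of freedom that is Liouville integrable by polynomials, but none of whose quantizations has a nontrivial quantum integral. Corrections of all orders in ħ are allowed. This answers in the negative the quantization question for integrable systems, as formulated by Garay and van Straten. For every odd $d\ge3$ we also construct real-analytic Riemannian metrics on $S^2$ whose geodesic flow has a nontrivial polynomial integral of degree $d$ and none of lower degree. For these metrics, the Laplacian plus arbitrary lower-order terms commutes with no differential operator other than polynomials in itself.

## 1. Introduction

### The problem and previous results

Can the Poisson commuting integrals of an integrable system always be lifted to commuting operators?

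The answer is positive for several large classes. Matveev and Topalov [MT] proved it for projectively equivalent metrics, and Schumm [S] for c-projectively equivalent Kähler metrics. Duval and Valent [DV] treated other systems with quadratic integrals. Kress and Matveev [KM] proved that all Stäckel systems have self-adjoint quantizations.

The known negative results concern a fixed operator or a fixed quantization rule; see Carter [C] and Michel, Radoux and Šilhan [MRS]. Such failures can often be repaired by quantum corrections, which may also change the Hamiltonian (Hietarinta [H]).

Garay and van Straten [GvS] state the general question as follows. Given independent Poisson commuting polynomials $f_1,\dots,f_n$ on $\mathbb C^{2n}$, are there commuting ħ-differential operators $F_i=f_i+O(\hbar)$? They define obstruction classes in a module $H^2(f)$ and prove that a flat system is quantizable if this module is torsion free. They report that it is torsion free in all cases known to them. Sharygin and Talalaev [ST] interpret these classes in Hochschild cohomology. The corresponding question for geodesic flows is discussed in [BMMT, §7.3].

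To my knowledge, no integrable system has been shown to admit no quantization when arbitrary corrections are allowed.

### Results

Let $\mathcal A=\mathbb C[[x,y,p,q,\hbar]]$ with the normally ordered product, in which $p=\hbar\partial_x$ and $q=\hbar\partial_y$. The Moyal product gives an isomorphic algebra, by a map equal to the identity modulo ħ. Put
$$
f=x(3x-7y)\,p+5y(x-y)\,q,
$$
$$
g=y^4h^5,\qquad h=\big((35x-3y)p+5(x-y)q\big)^2+36xy\,(3p+5q)^2 .
$$

**Theorem A.**

1. *The polynomials Poisson commuting with $f$ form the algebra $\mathbb C[f,g]$. The map $(f,g):\mathbb C^4\to\mathbb C^2$ is flat.*
2. *For every $F\in\mathcal A$ with $F\equiv f \pmod\hbar$, the centralizer of $F$ in $\mathcal A$ is $\mathbb C[[F,\hbar]]$.*

Thus neither correcting the Hamiltonian nor choosing a different second integral helps.

**Corollary.** *For every $n\ge2$, the flat polynomial integrable system $(f,g,p_3,\dots,p_n)$ has no quantization by formal series in ħ on any neighbourhood of the origin. This holds for polynomial, holomorphic and $C^\infty$ coefficients.*

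The obstruction in Theorem A sits at a degenerate singular point. The second theorem shows that quantization also fails in the geometric setting of [MT, S], on a closed Riemannian manifold. Write $H=|\xi|^2$ for the Hamiltonian of a metric.

**Theorem B.** *Let $d\ge3$ be odd. There are real-analytic Riemannian metrics on $S^2$, arbitrarily $C^\infty$-close to the round metric, with the following properties.*

1. *The integrals of the geodesic flow that are polynomial in momenta form the algebra $\mathbb R[H,K]$, where $K$ has degree $d$ and is independent of $H$.*
2. *Let $L=\Delta+W+U$, where $W$ is any smooth complex vector field and $U$ is any smooth complex function. Every differential operator with smooth coefficients that commutes with $L$ is a polynomial in $L$.*

Part 1 appears to be new in its own right for $d\ge5$. Bolsinov, Kozlov and Fomenko asked whether the least degree of a nontrivial integral on $S^2$ can be arbitrarily large. Matveev [M] showed that it can, using the $C^\infty$ metrics of Kiyohara [K]. Part 1 gives real-analytic examples. Part 2 makes no claim about pseudodifferential operators.

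Section 2 proves Theorem A. Sections 3–5 prove Theorem B. They are independent of Section 2 and have their own notation.

## 2. Proof of Theorem A

### 2.1. Integrability

We use $\{a,b\}=a_pb_x+a_qb_y-a_xb_p-a_yb_q$. Write $h=A^2+36xyB^2$, where $A=(35x-3y)p+5(x-y)q$ and $B=3p+5q$. Direct differentiation gives
$$
\{f,y\}=5(x-y)y,\qquad \{f,xy\}=(8x-12y)xy,
$$
$$
\{f,A\}=-2(x-y)A-36xyB,\qquad \{f,B\}=A+(8y-6x)B .
$$
Hence $\{f,h\}=-4(x-y)h$, and $\{f,g\}=0$.

The polynomial $f$ is irreducible, since it is linear in $(p,q)$ with coprime coefficients. It does not divide $g$: at $(x,y,p,q)=(0,1,1,0)$ we have $f=0$ and $g\ne0$. So $f,g$ form a homogeneous regular sequence. Therefore they are algebraically independent and the map $(f,g)$ is flat.

### 2.2. Adapted coordinates

The function $f$ is the symbol of the vector field
$$X=x(3x-7y)\partial_x+5y(x-y)\partial_y .$$
Put $m=x+y$, so that $Xm=(3x-5y)m$. Define
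$$
R=\frac{x^5y^3}{m^{10}},\qquad 
u=\frac1{m^5}\sum_{i=0}^4\binom4i\frac{x^iy^{4-i}}{5-2i},\qquad 
Z=-(x\partial_x+y\partial_y+uX).
$$
We have $X(x^iy^{4-i}/m^5)=(5-2i)\,x^iy^{4-i}/m^4$. The functions $u$ and $R$ are homogeneous of degrees $-1$ and $-2$. It follows that
$$Xu=1,\qquad XR=0,\qquad Zu=0,\qquad ZR=2R .$$
So $X$ and $Z$ commute and form a basis of the rational vector fields. Let $z$ be the symbol of $Z$, and let $v$ be a local branch of $R^{1/2}$.

Suppose $r\neq0$ is a homogeneous rational function of degree $-j$ with $Xr=0$. Then $Zr=jr$, so $r/v^j$ is constant. The order of $r$ along $x=0$ is then $5j/2$. Thus
$$
j\text{ is even and } r\in\mathbb C\,R^{j/2}. \tag{1}
$$

Near a nonzero point of each of the lines $x=0$, $y=0$, $m=0$, choose a local equation $t$ of the line such that $R=t^5$, $t^3$, $t^{-10}$, respectively. Then $Xt=0$. Along the first two lines, $(u,t)$ are holomorphic coordinates, and
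$$
X=\partial_u,\quad Z=\tfrac25\,t\partial_t\ \ \text{ along }x=0;\qquad 
X=\partial_u,\quad Z=\tfrac23\,t\partial_t\ \ \text{ along }y=0. \tag{2}
$$

Along $m=0$ take $v=t^{-5}$. The function $u/v$ is holomorphic there and has degree zero, so it is a function of $m/x$. Its value $\gamma$ on the line satisfies $\gamma^2=-(128/15)^2$, so $\gamma\ne0$. From $X(u/v)=t^5$ and $X(m/x)=2y\,(m/x)$ we get $u/v-\gamma=O(t^5)$. Hence $u'=u-\gamma v$ is holomorphic. In the coordinates $(u',t)$,
$$
X=\partial_{u'},\qquad v^{-1}Z+\gamma X=-\tfrac15\,t^6\partial_t . \tag{3}
$$

### 2.3. The classical centralizer

Give $x,y$ weight $1$, and give $p,q,\partial_x,\partial_y$ weight $-1$. Let $S\ne0$ be a polynomial with $\{f,S\}=0$. We may assume that $S$ is homogeneous of degree $n$ in $(p,q)$ and of weight $w$.

Expand $S$ in $z$ and $f$ with rational coefficients. These coefficients are annihilated by $X$, so by (1)
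$$S=\sum_{i\equiv w\ (2)}c_i\,R^{(i-w)/2}z^{n-i}f^i,\qquad c_i\in\mathbb C .$$
Let $l$ be the least index with $c_l\neq0$. Put $k=n-l$ and $\delta=n-w$. Then
$$S=f^l\,v^\delta\,\Phi(z/v,f),$$
where $\Phi(s,f)$ is a binary form of degree $k$ that is even in $f$ and has a nonzero coefficient of $s^k$.

Let $\mu$ be the multiplicity of the factor $s+\gamma f$ in $\Phi$. The factor $s-\gamma f$ has the same multiplicity, so $k\ge2\mu$. Regularity of $S$ gives two more inequalities.

* Along $x=0$, by (2), the coefficient of $p_t^kp_u^l$ in $S$ is a nonzero multiple of $t^{(5\delta-3k)/2}$. So $5\delta\ge 3k$.
* Along $m=0$, by (3), the coefficient of $p_t^\mu p_{u'}^{\,n-\mu}$ is a nonzero multiple of $t^{6\mu-5\delta}$. So $6\mu\ge5\delta$.

Together these give $5\delta\ge3k\ge6\mu\ge5\delta$. Hence $(\delta,k,\mu)=(6j,10j,5j)$ for an integer $j\ge0$, and
$$S=c\,f^lg_0^{\,j},\qquad g_0=R^{-2}(z^2-\gamma^2Rf^2)^5 .$$
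The polynomial $g$ has $n=10$ and $w=4$, so it is a constant multiple of $g_0$. This proves part 1.

### 2.4. First-order quantizations

**Proposition 1.** *Let $a$ be a linear form in $x,y$. Every differential operator with polynomial coefficients that commutes with $X_a=X+a$ is a polynomial in $X_a$.*

*Proof.* Write $a=\alpha(3x-7y)+5\beta(x-y)$ and put $\chi=x^\alpha y^\beta$. Then $X_a=\chi^{-1}X\chi$. The operator $Z_a=\chi^{-1}Z\chi$ has rational coefficients, has weight zero, and commutes with $X_a$.

Let $D\neq0$ have polynomial coefficients and commute with $X_a$. We may assume that $D$ is homogeneous of weight $w$, and we argue by induction on its order $n$. Expand $D$ in the monomials $Z_a^kX_a^i$. The coefficients are annihilated by $X$, so by (1)
$$D=\sum_{i\equiv w\ (2)}R^{(i-w)/2}P_i(Z_a)X_a^i,$$
where the $P_i$ are polynomials with constant coefficients and $\deg P_i\le n-i$.

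By §2.3, the principal symbol of $D$ is $cf^lg_0^{\,j}$. If $j=0$, subtract $cX_a^l$ and apply the induction hypothesis. Suppose $j\geq1$. Then the coefficient of $X_a^l$ is
$$R^{-2j}P(Z_a),\qquad P=P_l,\quad \deg P=10j .$$

Near a nonzero point of $x=0$, the function $\chi$ is $t^\alpha$ times a holomorphic unit. Conjugating by this unit preserves holomorphy of coefficients. By (2), it turns $X_a$ into $\partial_u$ and $Z_a$ into $\frac25(t\partial_t+\alpha)$. The coefficient of $\partial_u^l$ in $D$ becomes
$$t^{-10j}P\big(\tfrac25(t\partial_t+\alpha)\big),$$
and this operator must have holomorphic coefficients. Applying it to $1,t,\dots,t^{10j-1}$ shows that $P$ vanishes at $\frac25(\alpha+i)$ for $0\le i<10j$. These are all the roots of $P$. So any two roots differ by an element of $\frac25\mathbb Z$.

The same argument along $y=0$ shows that
$$t^{-6j}P\big(\tfrac23(t\partial_t+\beta)\big)$$
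has holomorphic coefficients. Hence $\frac23\beta$ and $\frac23(\beta+1)$ are roots of $P$. Their difference is $\frac23\notin\frac25\mathbb Z$, a contradiction. ∎

### 2.5. Arbitrary quantum corrections

Give $x,y$ bidegree $(0,1)$, give $p,q$ bidegree $(1,0)$, and give ħ bidegree $(1,1)$. The product of $\mathcal A$ respects bidegree. Order bidegrees lexicographically. Every nonzero element has a lowest component, and the lowest components of commuting elements commute.

Let $F\equiv f\pmod\hbar$. The bidegree of $f$ is $(1,2)$. Subtracting a constant multiple of ħ from $F$, we may assume that its lowest component is
$$f+\hbar a=\hbar X_a$$
for a linear form $a$ in $x,y$.

Let $G\ne0$ commute with $F$, and let its lowest component have bidegree $(N,N+w)$. This component equals $\hbar^ND$, where $D$ has polynomial coefficients, weight $w$ and order at most $N$. By Proposition 1, $D=cX_a^w$, and so $0\le w\le N$.

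The element $G-c\,\hbar^{N-w}F^w$ commutes with $F$, and it is zero or has a strictly higher lowest component. Repeat this step. Only finitely many $w$ occur for each $N$, so the process converges and $G\in\mathbb C[[F,\hbar]]$. This proves Theorem A. ∎

*Proof of the Corollary.* Taylor expansion at the origin respects the product, so it suffices to treat formal coefficients. Suppose that $F,G,P_3,\dots,P_n$ are commuting lifts.

If $P_j\equiv p_j+\hbar^ka_j \pmod{\hbar^{k+1}}$ with $k\ge 1$, then commutativity gives $\partial_{x_i}a_j=\partial_{x_j}a_i$. So $a_j=\partial_{x_j}b$ for some $b$, and the automorphism $\exp(\hbar^{k-1}\operatorname{ad}b)$ removes all the $a_j$. Iterating, we may assume $P_j=p_j$.

Then $F$ and $G$ do not depend on $x_3,\dots,x_n$. Setting $p_3=\dots=p_n=0$ gives commuting lifts of $f,g$ in $\mathcal A$. Theorem A implies $g\in\mathbb C[[f]]$, which is false. ∎

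## 3. An obstruction for Laplace-type operators

We now show that the existence of a suitable quantum integral forces an arithmetic condition on the Taylor series of the metric. Let $\kappa$ denote the Gauss curvature. Symbols are taken with the convention $\partial^\alpha\leftrightarrow\xi^\alpha$.

**Proposition 2.** *Let a smooth Riemannian surface have a real integral $K$, polynomial and homogeneous of odd degree $d\ge3$ in momenta. Write $K=\sum a_je^{ij\theta}$ on the unit circle of $T^*_{x_0}$, and assume*
$$a_d\ne0,\qquad a_3a_{-1}^3\ne a_{-3}a_1^3. \tag{4}$$
*Suppose that a differential operator $L$ with principal symbol $H$ commutes with a differential operator $G$ of order $n$ with principal symbol*
$$\sigma=\sum_j c_jK^jH^{(n-jd)/2},$$
*where the $c_j$ are constants and $c_j\ne0$ for some $j>0$.*

*Then the components of all the tensors $\nabla^j\kappa(x_0)$, $j\ge0$, in any fixed basis, generate a field of finite transcendence degree over $\mathbb Q$.*

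The idea is that the classical equation $\{H,K\}=0$ and the quantum equation $[L,G]=0$ have no characteristic direction in common.

*Proof.* **Step 1: normalization.** Pass to Taylor series at $x_0$ in complex isothermal coordinates $s_1,s_2$, so that $H=\lambda\xi_1\xi_2$. The classical equation is
$$
\lambda(\xi_2\partial_1K+\xi_1\partial_2K)=\xi_1\xi_2\,(K_{\xi_1}\partial_1\lambda+K_{\xi_2}\partial_2\lambda). \tag{5}
$$
It shows that the coefficient of $\xi_i^d$ in $K$ depends only on $s_i$. By (4), this coefficient is a unit. Reparametrize each $s_i$ to make it equal to $1$. After conjugating $L$ and $G$ by a formal unit, we may also assume
$$L=\lambda\partial_1\partial_2+b\,\partial_2+c .$$

**Step 2: the modules.** Let $\mathbb F$ be the fraction field of $\mathbb C[[s_1,s_2]]$, and let $\mathcal D=\mathbb F[\partial_1,\partial_2]$. The Kähler differentials $\Omega_{\mathbb F/\mathbb Q}$ form a $\mathcal D$-module, with
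$$\partial_i(a\,\mathrm d a')=(\partial_ia)\,\mathrm da'+a\,\mathrm d(\partial_ia').$$

We use the following standard facts on filtered modules [HTT, Appendix D]. A finitely generated $\mathcal D$-module $M$ has a characteristic variety $\operatorname{Ch}M\subset\overline{\mathbb F}^{\,2}$, the support of $\operatorname{gr}M$ over $\mathbb F[\zeta_1,\zeta_2]$. It does not depend on the good filtration, so the generators may be assigned arbitrary integer degrees. It can only shrink on passing to a submodule. If $\operatorname{Ch}M\subset\{0\}$, then $\dim_{\mathbb F}M<\infty$.

Let $M_{\rm cl}$ be generated by the differentials of $\lambda$ and of the coefficients of $K$. Let $M_{\rm qu}$ be generated by the differentials of the coefficients of $L$ and $G$. Applying $\mathrm d$ to the two equations gives relations in these modules. The leading parts of the relations are linear equations, depending on $\zeta$, in unknowns $\delta\lambda,\delta K,\dots$ that correspond to the generators. If these equations have only the zero solution at $\zeta$, then $\zeta$ is not in the characteristic variety.

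**Step 3: the classical equation.** The leading part of the differential of (5) is
$$\lambda(\zeta_1\xi_2+\zeta_2\xi_1)\,\delta K=\xi_1\xi_2(\zeta_1K_{\xi_1}+\zeta_2K_{\xi_2})\,\delta\lambda .$$
Here $\delta K$ has no $\xi_1^d$ or $\xi_2^d$ term. If $\zeta_2=0$ and $\zeta_1\ne0$, the equation becomes $\lambda\,\delta K=\xi_1K_{\xi_1}\delta\lambda$. The coefficient of $\xi_1^d$ gives $\delta\lambda=0$, and then $\delta K=0$. By symmetry,
$$\operatorname{Ch}M_{\rm cl}\cap\{\zeta_1\zeta_2=0\}\subset\{0\}. \tag{6}$$

**Step 4: the quantum equation.** Assign degree $2-|\alpha|$ to the differential of the coefficient of $\partial^\alpha$ in $L$. Assign degree $n-|\alpha|$ to the differential of the coefficient of $\partial^\alpha$ in $G$. In full symbols, $[L,G]=0$ reads
$$\sum_{\mu\ne0}\frac1{\mu!}\big(\partial_\xi^\mu L\;\partial_s^\mu G-\partial_\xi^\mu G\;\partial_s^\mu L\big)=0 .$$
The differential of the coefficient of $\xi^\beta$ has filtration degree at most $n+2-|\beta|$. The terms of top degree are those in which $\mathrm d$ falls on the factor carrying $\partial_s^\mu$ and the other factor comes from a principal symbol. Summing them gives the polynomial identity in $\xi$
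$$
\ell(\xi)\,\delta G(\xi)=\big(\sigma(\xi+\zeta)-\sigma(\xi)\big)\,\delta L(\xi), \tag{7}
$$
where
$$\ell=H(\xi+\zeta)-H(\xi)=\lambda(\zeta_2\xi_1+\zeta_1\xi_2+\zeta_1\zeta_2),\qquad \delta L=\delta\lambda\,\xi_1\xi_2+\delta b\,\xi_2+\delta c .$$

Let $\zeta_1\zeta_2\neq0$. We claim that $\ell$ does not divide $\sigma(\xi+\zeta)-\sigma(\xi)$.

Suppose it does. On the line $\ell=0$, translation by $\zeta$ agrees with the reflection
$$\rho(\xi)=(-\zeta_1\xi_2/\zeta_2,\ -\zeta_2\xi_1/\zeta_1).$$
This line misses the origin and $\sigma$ is homogeneous, so $\sigma\circ\rho=\sigma$ identically.

Parametrize the conic $H=1$ by $\xi=(w,1/(\lambda w))$. The reflection becomes $w\mapsto\eta/w$ for some $\eta\neq0$. On the conic, $\sigma=P(K)$ for a nonconstant polynomial $P$, and $K=\sum A_jw^j$. The $A_j\in\mathbb F$ satisfy (4), because (4) holds at $x_0$ and is invariant under rescaling and inversion of $w$. Also $A_{-d}\ne0$.

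Take roots of order $\deg P$ in the identity $P(K(\eta/w))=P(K(w))$, working with Laurent series in $1/w$. This gives
$$K(\eta/w)=\omega K(w)+\text{const}+O(w^{-d})$$
for a root of unity $\omega$. Since $d\ge3$, we may compare the coefficients of $w^3$, $w$ and $w^{-1}$:
$$A_{-3}=\omega\eta^3A_3,\qquad A_{-1}=\omega\eta A_1,\qquad \eta A_1=\omega A_{-1}.$$
So either $A_1=A_{-1}=0$ or $\omega^2=1$. In both cases $A_3A_{-1}^3=A_{-3}A_1^3$. This contradiction proves the claim.

By (7) and the claim, the linear polynomial $\ell$ divides $\delta L$. Since $\delta L$ has no $\xi_1^2$, $\xi_2^2$ or $\xi_1$ term, this forces $\delta L=0$. Then $\delta G=0$. Hence
$$\operatorname{Ch}M_{\rm qu}\subset\{\zeta_1\zeta_2=0\}. \tag{8}$$

**Step 5: conclusion.** The module $\mathcal D\,\mathrm d\lambda$ is contained in both $M_{\rm cl}$ and $M_{\rm qu}$. By (6) and (8), it is finite-dimensional over $\mathbb F$. It is spanned by the elements $\mathrm d(\partial^\mu\lambda)$. In characteristic zero, algebraically independent elements have linearly independent differentials. So the series $\partial^\mu\lambda$ generate a field of finite transcendence degree over $\mathbb Q$.

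Polynomial relations survive evaluation, so the same holds for the numbers $\partial^\mu\lambda(0)$. The components of $\nabla^j\kappa(x_0)$ are rational functions over $\mathbb Q$ of these numbers and of the four entries of a change-of-basis matrix. ∎

## 4. Analytic metrics with an integral of degree $d$

LeBrun and Mason [LM] reconstruct Zoll metrics from holomorphic discs with boundary on a Lagrangian surface. We apply their idea to surfaces on which a prescribed polynomial stays real. We prove directly everything we need.

Let $Q=\{z\in\mathbb C^3:z\cdot z=1\}$, with holomorphic area form $\Omega_z(a,b)=\det(z,a,b)$. Let $\Sigma=Q\cap\mathbb R^3$. Put
$$k(z)=z_1^{d-1}z_2,\qquad V=z\times\nabla k .$$
Then $\Omega(V,\cdot)=-dk$ on $Q$.

Let $\mathcal B$ be the real Banach space of bounded even holomorphic functions on $\{|t|<2\}$ that are real on the real axis. For small $\tau\in\mathcal B$, let $\iota_\tau$ be the flow of $\tau(k)V$ at the imaginary time $i$. It is defined near $\Sigma$ and preserves $\Omega$ and $k$. Since $d$ is odd and $\tau$ is even, it commutes with $z\mapsto-z$. Moreover,
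$$\iota_{\varepsilon\tau}(z)=z+i\varepsilon\,\tau(k)V+O(\varepsilon^2). \tag{9}$$

The circle acts on frames $e=(e_1,e_2,e_3)\in SO(3)$ by
$$r_\theta e=(e_1\cos\theta+e_2\sin\theta,\ -e_1\sin\theta+e_2\cos\theta,\ e_3).$$
The quotient is $S^2$, via $e\mapsto e_3$. A function or form $\varphi$ has *mode* $j$ if $r_\theta^*\varphi=e^{ij\theta}\varphi$.

Below, $\mathcal U$ is an open ball about $0$ in $\mathcal B$. We shrink it finitely many times.

**Lemma 3.** *There are maps $\nu_\tau:SO(3)\to\Sigma$, jointly real-analytic in $(\tau,e)\in\mathcal U\times SO(3)$, such that $\nu_0(e)=e_1$, $\nu_\tau\circ r_\pi=-\nu_\tau$, and $\Psi_\tau=\iota_\tau\circ\nu_\tau$ has only modes $\ge-1$.*

*Proof.* Fix $e$ and let $\gamma_0(\theta)=e_1\cos\theta+e_2\sin\theta$. Consider the loops
$$\gamma=\frac{\gamma_0+a\gamma_0'+b\,e_3}{\sqrt{1+a^2+b^2}} .$$
Here $a$ and $b$ are real functions in the Sobolev algebra $H^1(S^1)$. We require $a$ to have only even modes $j$ with $|j|\ge2$, and $b$ to have only odd modes with $|j|\ge3$. Then $\gamma(\theta+\pi)=-\gamma(\theta)$. Put
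$$w_\pm=(e_1\pm ie_2)\cdot\iota_\tau(\gamma),\qquad w_0=e_3\cdot\iota_\tau(\gamma).$$
Let $\Pi$ be the projection onto negative modes. We solve
$$\Pi(e^{i\theta}w_-)=0,\qquad \Pi(e^{i\theta}w_0)=0. \tag{10}$$

The left sides have only even negative modes. They are analytic in $(\tau,e,a,b)$, by the holomorphic functional calculus in $H^1(S^1)$ and analytic dependence of flows on parameters. They vanish at $\tau=a=b=0$. Their derivative there with respect to $(a,b)$ is
$$(a,b)\mapsto\big(\Pi(-ia),\ \Pi(e^{i\theta}b)\big),$$
which is an isomorphism of real Banach spaces. The analytic implicit function theorem and compactness of $SO(3)$ give a unique small solution, analytic on $\mathcal U\times SO(3)$.

The function $e^{i\theta}w_-$ has nonnegative modes and is uniformly close to $1$. So its reciprocal and its logarithm also have nonnegative modes. The relation $w_+w_-=1-w_0^2$ now shows that $w_+$, like $w_-$ and $w_0$, has only modes $\ge-1$.

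Set $\nu_\tau(e)=\gamma(0)$. By uniqueness, the loop for the frame $r_\theta e$ is $\gamma(\,\cdot+\theta)$. Hence $\nu_\tau(r_\theta e)=\gamma(\theta)$, and the lemma follows. ∎

For small $\tau$, the map $\nu_\tau$ is a submersion, and hence is surjective.

**Lemma 4.** *There are metrics $g_\tau$ on $S^2$, jointly real-analytic in $\tau\in\mathcal U$ and the point, with $g_0$ round, and with the following property. The unit cotangent bundle of $g_\tau$ is identified with $SO(3)$ so that $r_\theta$ rotates the fibres and $\nu_\tau$ is constant along the geodesic flow.*

*The function $k\circ\nu_\tau$ is the restriction of an integral $K_\tau$ that is polynomial and homogeneous of degree $d$ in momenta.*

*Proof.* The closed form $\varpi=\nu_\tau^*\Omega=\Psi_\tau^*\Omega$ is real. Near a given fibre, use the linear coordinates $w_\pm,w_0$ attached to one fixed frame in that fibre. In these coordinates
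$$\Omega=i\,d\log w_-\wedge dw_0 .$$
After pullback by $\Psi_\tau$, the first factor has modes $\ge0$ and the second has modes $\ge-1$. So $\varpi$ has modes $\ge-1$. It is real and satisfies $r_\pi^*\varpi=-\varpi$, so it has only the modes $\pm1$.

Let $T$ generate the circle action, and put $\alpha_\tau=-i_T\mathcal L_T\varpi$. Then $d\alpha_\tau=-\mathcal L_T^2\varpi=\varpi$. The form $\alpha_\tau$ annihilates $T$ and has modes $\pm1$. So in a local trivialization
$$\alpha_\tau=\beta_1\cos\theta+\beta_2\sin\theta,$$
where $\beta_1,\beta_2$ are one-forms on the base.

For $\tau=0$ we have $\varpi=d(e_2\cdot de_3)$ and $\alpha_0=e_2\cdot de_3$. This is the tautological form of the round metric. Hence $\beta_1,\beta_2$ are independent for small $\tau$, and
$$g_\tau=\beta_1^2+\beta_2^2$$
is a metric. It does not depend on the trivialization.

The map $e\mapsto\alpha_\tau(e)$ identifies $SO(3)$ with the unit cotangent bundle of $g_\tau$, and identifies $\alpha_\tau$ with the tautological form. So the geodesic flow is tangent to $\ker d\alpha_\tau=\ker d\nu_\tau$.

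Finally, $k\circ\nu_\tau=k\circ\Psi_\tau$. The left side is real, and the right side has only odd modes $\ge-d$. Hence only odd modes between $-d$ and $d$ occur. Such a function is the restriction of a homogeneous polynomial of degree $d$ in momenta. ∎

The next lemma uses the classical argument that an extreme Fourier mode of an integral is holomorphic; compare [GK, Ko].

**Lemma 5.** *For $\tau\in\mathcal U$, every smooth complex first integral on the unit cotangent bundle of $g_\tau$ with modes $\ge-n$ equals $P\circ\Psi_\tau$ for a complex polynomial $P$ of degree at most $n$.*

*Proof.* Use complex isothermal coordinates $s,\bar s$ with $H=\lambda\xi_1\xi_2$. Choose the orientation so that $\xi_1$ has mode $-1$. A function of mode $-j$ has the form $c\,\xi_1^j$, and it defines a section $c\,\partial_s^{\otimes j}$ of $\mathcal O(2j)$ on the Riemann sphere.

The bracket $\{H,c\,\xi_1^j\}$ equals $\lambda(\partial_{\bar s}c)\,\xi_1^{j+1}$ plus a term of mode $-j+1$. So the lowest mode of a first integral is a holomorphic section. In particular, an integral with only positive modes is zero.

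The mode $-1$ parts of the three components of $\Psi_\tau$ are linearly independent for $\tau=0$, and hence for small $\tau$. So they form a basis of $H^0(\mathcal O(2))$. Their $j$-fold products span $H^0(\mathcal O(2j))$. We can therefore remove the modes $-n,\dots,0$ in turn by subtracting polynomials in $\Psi_\tau$. ∎

## 5. Proof of Theorem B

We show that the theorem holds for all $\tau$ in a residual subset of $\mathcal U$.

### 5.1. Generically there are no other integrals

**Claim.** *A real polynomial $A$ on $\Sigma$ with $VA=0$ belongs to $\mathbb R[k]$.*

Write $A=A_0(z_1,z_2)+z_3A_1(z_1,z_2)$. On each hemisphere, with coordinates $z_1,z_2$,
$$V=-z_3z_1^{d-2}\big(z_1\partial_1-(d-1)z_2\partial_2\big).$$
So $A_0$ and $(1-z_1^2-z_2^2)A_1^2$ are annihilated by $z_1\partial_1-(d-1)z_2\partial_2$. Both are therefore polynomials in $k$. The second vanishes on the unit circle, where $k$ is not constant. Hence $A_1=0$, which proves the claim.

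Fix $n\ge1$. Let $\mathcal R_n$ be the space of real polynomials of degree at most $n$ on $\Sigma$. Let $\mathcal C_n$ be a complement to $\mathbb R[k]\cap\mathcal R_n$ in $\mathcal R_n$. Consider the linear map
$$E_\tau:\mathcal C_n\oplus\mathcal R_n\to C(\Sigma),\qquad E_\tau(A,B)=\operatorname{Im}\big((A+iB)\circ\iota_\tau\big).$$
For $\tau=\varepsilon t^{2n}$, formula (9) gives
$$\varepsilon^{-1}E_\tau(A,\varepsilon B)\longrightarrow k^{2n}\,VA+B\qquad(\varepsilon\to0).$$

This limit map is injective. Indeed, degree is additive for polynomials on $\Sigma$, because $\mathbb C[z]/(z\cdot z)$ is a domain. So $k^{2n}VA+B=0$ with $\deg B\le n$ forces $VA=B=0$. The claim then gives $A=0$.

Hence $E_\tau$ is injective for some $\tau\in\mathcal U$. A suitable determinant of point evaluations is then a nonzero analytic function on $\mathcal U$. So $E_\tau$ is injective on an open dense set. Intersecting over all $n$ gives a residual set $\mathcal U_1$.

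Let $\tau\in\mathcal U_1$, and let $J$ be a real homogeneous integral of degree $n$. By Lemma 5, $J=P\circ\Psi_\tau$ on $H=1$, with $\deg P\le n$. Since $\nu_\tau$ is surjective, $P\circ\iota_\tau$ is real on $\Sigma$. Injectivity of $E_\tau$ gives $P\in\mathbb R[k]$. Parity and homogeneity now give $J\in\mathbb R[H,K_\tau]$. This proves part 1 for $\tau\in\mathcal U_1$.

### 5.2. Condition (4)

For $\tau=0$, the restriction of $K_0$ to the unit circle over $x$ is a multiple of $\cos^{d-1}\theta\,\cos(\theta-\psi)$. Here $\psi$ is the angle between the projections of the first two coordinate vectors to $x^\perp$. The multiple is nonzero when both projections are nonzero, and $\psi$ ranges over an interval as such $x$ varies.

Write $d-1=2r$ and $\cos^{2r}\theta=\sum B_je^{ij\theta}$. Then $a_d\neq0$, and up to a nonzero real factor
$$a_3a_{-1}^3=(B_2e^{-i\psi}+B_4e^{i\psi})(B_0e^{i\psi}+B_2e^{-i\psi})^3 .$$
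The coefficient of $\sin4\psi$ in the imaginary part is $B_4B_0^3-B_2^4$. It is nonzero, because
$$\frac{B_2}{B_0}=\frac r{r+1},\qquad \frac{B_4}{B_2}=\frac{r-1}{r+2},\qquad r^3(r+2)-(r-1)(r+1)^3=2r+1 .$$
So $a_3a_{-1}^3$ is not real at some point $x_0$. Its conjugate is $a_{-3}a_1^3$, so (4) holds there. Fix this point and shrink $\mathcal U$ so that (4) holds at $x_0$ for all $\tau\in\mathcal U$.

### 5.3. Generically the transcendence degree is infinite

For $\tau\in\mathcal B$, let $\dot g$ and $\dot\kappa$ be the derivatives at $\varepsilon=0$ of $g_{\varepsilon\tau}$ and of its curvature.

**Claim.** *The linear map $\tau\mapsto\dot\kappa$ is injective.*

The sphere has no nonzero holomorphic quadratic differentials, so
$$\dot g=\mathcal L_Yg_0+2\varphi g_0$$
for some vector field $Y$ and function $\varphi$. Then $\dot\kappa=-(\Delta+2)\varphi$. Suppose $\dot\kappa=0$. Then $\varphi$ is a first spherical harmonic, and $2\varphi g_0=-\mathcal L_{\nabla\varphi}g_0$. So $\dot g$ is a Lie derivative of $g_0$. Hence a smooth family of diffeomorphisms pulls $g_{\varepsilon\tau}$ back to $g_0+O(\varepsilon^2)$.

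Take the cotangent lifts of these diffeomorphisms and correct them by fibrewise linear isometries of the form $\mathrm{id}+O(\varepsilon^2)$. We obtain circle-equivariant diffeomorphisms $\Theta_\varepsilon$ of $SO(3)$ with
$$\Theta_0=\mathrm{id},\qquad \Theta_\varepsilon^*\alpha_{\varepsilon\tau}=\alpha_0+O(\varepsilon^2).$$
It follows that $\partial_\varepsilon(\Psi_{\varepsilon\tau}\circ\Theta_\varepsilon)|_{\varepsilon=0}$ is a first integral of the round metric with modes $\ge-1$. By Lemma 5, it is an affine function of $e_1$.

By (9), its imaginary part is $\tau(k)V$ evaluated at $e_1$. The first component, $-\tau(k)z_1^{d-1}z_3$, is therefore affine on $\Sigma$. It vanishes on two distinct great circles, so it is zero. Thus $\tau=0$, which proves the claim.

Now list the components of all the tensors $\nabla^j\kappa(x_0)$ of $g_\tau$, in a fixed basis, as $I_1(\tau),I_2(\tau),\dots$. They are analytic functions on $\mathcal U$. Since $g_0$ has constant curvature, their differentials at $0$ are the components of $\nabla^j\dot\kappa(x_0)$. These determine the real-analytic function $\dot\kappa$. By the claim, the differentials span an infinite-dimensional space.

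Choose an infinite subsequence of the $I_j$ with linearly independent differentials at $0$. Any finitely many of them define a submersion at $0$. So no nonzero polynomial in them vanishes identically, and by analyticity its zero set in $\mathcal U$ is nowhere dense. There are only countably many polynomials over $\mathbb Q$. Hence, on a residual set $\mathcal U_2$, the numbers $I_j(\tau)$ generate a field of infinite transcendence degree over $\mathbb Q$.

### 5.4. Conclusion

By Baire's theorem, $\mathcal U_1\cap\mathcal U_2$ is dense in $\mathcal U$. Take $\tau$ in this set, as small as desired. Part 1 holds by §5.1.

Let $G$ have order $n$ and commute with $L=\Delta+W+U$. The real and imaginary parts of its principal symbol are integrals of the geodesic flow, so this symbol lies in $\mathbb C[H,K_\tau]$. By §5.2, §5.3 and Proposition 2, it cannot involve $K_\tau$. Hence it equals $cH^{n/2}$, with $n$ even and $c$ constant.

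The operator $G-cL^{n/2}$ commutes with $L$ and has lower order. By induction on the order, $G\in\mathbb C[L]$. ∎
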